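\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Exp}{Exp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\E}[1]{\Exp({:}\lambda{:}\,#1)}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{corol}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A nonconstant discrete harmonic function can be bounded on more than
three quarters of the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhovsky, Logunov, Malinnikova and Sodin gave a nonconstant harmonic function
on $\Z^2$ which is bounded on a set of density $3/4$, and left open how large
this density can be. We show that $3/4$ is the exact answer for sets with an
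angular density, but not in general: the supremum lies in $(3/4,\,37/40]$.
\end{abstract}

\section{Introduction}
A function $u:\Z^2\to\R$ is \emph{harmonic} when
\begin{equation}
4u(n,m)=u(n+1,m)+u(n-1,m)+u(n,m+1)+u(n,m-1).
\end{equation}
Densities of subsets of $\Z^2$ are measured in the squares $Q_N=[-N,N]^2$ as
$N\to\infty$. Let $\vartheta$ be the supremum of the lower densities of the
sets on which some nonconstant harmonic function is bounded.

In the continuum, a nonconstant harmonic function can be bounded outside a
half-strip. On the lattice, Buhovsky, Logunov, Malinnikova and
Sodin~\cite{BLMS} proved that $\vartheta<1$. They also observed that
\begin{equation}\label{eq:example}
u(n,m)=\sin(\pi n/2)\,(2+\sqrt3)^m
\end{equation}
is bounded on the even columns and on the lower half-plane, so that
$\vartheta\ge3/4$, and they left the value of $\vartheta$ open. Their theorem
has since been extended to periodic planar graphs~\cite{BCG}, and one-sided and
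stationary variants are studied in~\cite{GGM,B}. As far as we know, the example
\eqref{eq:example} has not been improved and no numerical upper bound for
$\vartheta$ has been published. Our main result is that the example is not
optimal.

\begin{theo}\label{th:lower}
There is a nonconstant harmonic function on $\Z^2$ which is bounded on a set of
lower density greater than $3/4$.
\end{theo}

Such a set has to change with the scale. Say that $S\subset\Z^2$ has an
\emph{angular density} if $|S\cap\Sigma\cap Q_N|/N^2$ converges for every
sector $\Sigma$ with vertex at the origin. The set in \eqref{eq:example} has
one, so the constant in the next statement is sharp.

\begin{theo}\label{th:angular}
Let $S$ have an angular density, and density greater than $3/4$. Then every
harmonic function which is bounded on $S$ is constant.
\end{theo}

For arbitrary sets we obtain an explicit constant.

\begin{theo}\label{th:upper}
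A harmonic function which is bounded on a set of lower density greater than
$37/40$ is constant.
\end{theo}

No growth condition is imposed in either theorem. We do not determine
$\vartheta$ itself, and the gain over $3/4$ given by our construction is
effective but very small.

The method comes from Mercat's theorem~\cite{M} that discrete exponentials span
the discrete holomorphic functions. He views the value of the exponential at a
vertex as a rational function of the parameter, whose poles and their orders
record the train-tracks crossed on the way to that vertex. We use this
dictionary in two ways. By lowering the order of one pole, we erase a solution
along a band of train-tracks; done at every scale, this gives
Theorem~\ref{th:lower}. For the upper bounds we strengthen the spanning
theorem: the rational functions attached to a stationary set of positive
density already span an ideal which depends only on that density.

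Sec.~\ref{sec:exp} sets up the exponentials. Sec.~\ref{sec:sources} treats the
equation with sources and proves Theorem~\ref{th:lower}, together with a
Phragm\'en--Lindel\"of principle. The spanning theorem is in
Sec.~\ref{sec:span} and a length--area estimate in Sec.~\ref{sec:area}. They
are combined in Sec.~\ref{sec:proofs} to prove Theorems~\ref{th:angular}
and~\ref{th:upper}. The appendix shows that for uniform density the sharp
constant is $1/2$.

\section{Exponentials}\label{sec:exp}
\subsection{Definition}
Let $\Gamma$ be the lattice of the introduction and $\Gamma^*$ the set of
centers of its faces. Their union is the vertex set $\diamondsuit_0$ of a
tiling by squares. In the coordinates $s=m+n$, $t=m-n$, which preserve angles,
$\diamondsuit_0$ is $\Z^2$, the set $\Gamma$ is $\{s+t\text{ even}\}$ and $Q_N$
is $\{|s|+|t|\le2N\}$. We write $x=(s,t)$ and $B_R=\{|s|,|t|\le R\}$.

A \emph{solution} is a function $f:\diamondsuit_0\to\R$ such that
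\begin{equation}\label{eq:CR}
f(s,t)=f(s-1,t)+f(s,t-1)+f(s-1,t-1).
\end{equation}
This is the discrete Cauchy--Riemann equation for $i^{t-s}f$, a function which
equals $u$ on $\Gamma$ and $iv$ on $\Gamma^*$, with $u,v$ real and conjugate
harmonic. Every harmonic $u$ arises in this way, and $|u|=|f|$ on $\Gamma$. By
the classical Liouville theorem, $u$ is constant if and only if $f$ is bounded.
We say that $f$ has \emph{exponential growth} if $|f(x)|\le Ce^{C|x|}$, and is
\emph{subexponential} if $|f(x)|\le e^{o(|x|)}$ at infinity.

We identify a function $f$ with the formal series $\sum f(s,t)X^sY^t$, so that
$X$ and $Y$ are the shifts. Then \eqref{eq:CR} reads $\db f=0$, where
\[
\db=1-X-Y-XY .
\]
The curve $\db=0$ is smooth and is parametrized by $X=\lambda$,
$Y=\frac{1-\lambda}{1+\lambda}$. Up to the factor $i^{t-s}$ and a M\"obius
change of parameter, the exponentials of~\cite{M} are
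\begin{equation}
\E{x}=\lambda^{-s}\Bigl(\frac{1+\lambda}{1-\lambda}\Bigr)^{t},
\qquad\lambda\ne0,\pm1 .
\end{equation}
As functions of $\lambda$, they span the ring
\[
\mathcal R=\R\bigl[\lambda,\lambda^{-1},(1-\lambda^2)^{-1}\bigr]
\simeq\R[X^{\pm1},Y^{\pm1}]/(\db).
\]
Their only linear relations are therefore those of \eqref{eq:CR}, and
\emph{the solutions are exactly the functions $f(x)=\varphi(\E{x})$, where
$\varphi$ is a linear form on $\mathcal R$}. This is the dual form of Mercat's
theorem for this lattice. The shift $X$ corresponds to multiplication by
$\lambda$.

Put $\xi(\lambda)=\bigl(\log|\lambda|,\log|\frac{1-\lambda}{1+\lambda}|\bigr)$,
so that $|\E{x}|=e^{-\xi\cdot x}$. A direct computation gives
\begin{equation}\label{eq:amoeba}
\cos(\arg\lambda)=-\cosh\xi_1\,\tanh\xi_2 .
\end{equation}
Hence $\xi$ ranges over $\mathcal A=\{|\sinh\xi_1\sinh\xi_2|\le1\}$, and it
determines $\lambda$ continuously, up to complex conjugation. The value $\xi=0$
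corresponds to $\lambda=\pm i$.

\subsection{Train-tracks}
Beyond a train-track along which a solution vanishes, its rows are
polynomials. The following consequence is a variant of the Remez argument
of~\cite{BLMS}.

\begin{lemma}\label{lem:grow}
Let $1\le h\le R$ be integers and $f$ a solution with $|f|\le1$ on $B_R$.
Suppose that for each side of $B_R$ there is $j\in[h,R]$ such that $|f|\le1$ at
$j$ points of that side translated outwards by $j$. Then $|f|\le C^R$ on
$B_{R+h}$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof \ref{lem:grow}]
Eq.~\eqref{eq:CR} gives any one of its four values in terms of the others, with
coefficients $\pm1$. So arbitrary data bounded by $1$ on two adjacent sides of
an $a\times b$ rectangle extend uniquely to it, with the bound $3^{a+b}$. It is
thus enough to treat the four strips along the sides of $B_R$. Since $f(t,s)$
and $(-1)^tf(-s,t)$ are also solutions, we only consider
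$[R,R+j]\times[-R,R]$.

On this rectangle let $f_1$ be the solution equal to $f$ for $s=R$ and to $0$
for $t=-R$, $s>R$. Then $|f_1|\le3^{3R}$. The rows $p_i(t)=(f-f_1)(R+i,t)$
satisfy
\[
p_0=0,\qquad\nabla p_i=(2-\nabla)p_{i-1},\qquad
\text{where }\nabla p(t)=p(t)-p(t-1).
\]
So $p_i$ is a polynomial of degree less than $i$. Lagrange interpolation at the
$j$ given points yields
\[
\max_{[-R,R]}|p_j|\le(1+3^{3R})\frac{(4R)^{j-1}}{(j-1)!}\le(1+3^{3R})\,e^{4R}.
\]
On polynomials of degree less than $R$, the norm $\|p\|=\sum_k|\nabla^kp(0)|$
is within a factor $4^R$ of the maximum over the integers of $[-R,R]$, by
Newton's formula. As $\|\nabla\|\le1$ and $p_{i-1}=(2-\nabla)^{-1}\nabla p_i$,
we have $\|p_{i-1}\|\le\|p_i\|$. This bounds all the rows.
\end{proof}

\begin{defi}
A set $S\subset\diamondsuit_0$ is \emph{$\varepsilon$-enclosing} if, for every
$R$ larger than some $R_0$ and each side of $B_R$, there is
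$j\in[\varepsilon R,R]$ such that the side translated outwards by $j$ contains
$j$ points of $S$.
\end{defi}

For such a set, iterating Lemma~\ref{lem:grow} gives $c=c(\varepsilon)$ such
that every solution satisfies
\begin{equation}\label{eq:grow}
|f(x)|\le e^{c|x|}\sup_{S\cup B_{R_0+1}}|f| .
\end{equation}

\subsection{Finite sums}
We call \emph{finite sum} a linear combination of finitely many exponentials
and of their derivatives in $\lambda$.

\begin{lemma}\label{lem:finite}
Let $f$ be a solution such that $D(X)f$ is bounded for some real polynomial
$D\ne0$. Then $f$ is a finite sum. If $u$ is not constant, the set
$\{|u|\le1\}$ has relative upper density at most $1/2$ in some half-plane,
hence upper density at most $3/4$.
\end{lemma}

\begin{proof}[Proof \ref{lem:finite}]
A bounded solution has constant $u$ and $v$, so it is killed by $1+X^2$. The
linear form of $f$ therefore vanishes on the ideal $(1+\lambda^2)D\mathcal R$.
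It is a combination of derivatives at the roots of $(1+\lambda^2)D$, which
proves the first claim.

Group the terms of $u$ by modulus. By \eqref{eq:amoeba} a group involves one
value of $\lambda$ and its conjugate. In the variable $y=(n,m)$ it has the form
$e^{a\cdot y}\operatorname{Re}(P(y)e^{i\theta\cdot y})$, where $P$ is a
polynomial, which we take real if $\theta\in\pi\Z^2$. Discard the groups with
$P=0$. The group $a=0$ comes from $\lambda=\pm i$ and is a polynomial. If there
is no other group, $\{|u|\le1\}$ has density zero.

Otherwise $\max_a a\cdot y>0$ on an open half-plane. Remove the finitely many
directions in which two of the forms $a\cdot y$ agree or the leading form of
some $P$ vanishes. In a closed sector of what remains, one group grows
exponentially and dominates the others exponentially. Its polynomial is bounded
away from $0$ at infinity, and the ratio of its values at neighboring points
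tends to $1$. If $\theta\in\pi\Z^2$, then $|u|\to\infty$ in the sector. If, say,
$\theta_1\notin\pi\Z$, then $|u(n,m)|+|u(n+1,m)|\to\infty$. In both cases the
relative upper density in the sector is at most $1/2$.
\end{proof}

\section{Sources}\label{sec:sources}
\subsection{The quadrant}
The operator $\db$ has two natural inverses. The first is the power series
\begin{equation}\label{eq:causal}
\frac1{\db}=\sum_{t\ge0}\frac{(1+X)^t}{(1-X)^{t+1}}\,Y^t ,
\end{equation}
supported in the quadrant $s,t\ge0$. The second is the array $K$ of Fourier
coefficients of $1/\db$ on the torus $|X|=|Y|=1$. On the torus, $\db$ vanishes
only at $\pm(i,-i)$, and there the ratio of its two angular derivatives is
$\pm i$. So $1/\db$ is integrable, and $K$ is real and bounded.

Let $g$ be a summable real function whose support has finitely many points
below each height $t$. Let $f_0$ be the product of $g$ with
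\eqref{eq:causal}. Then
\begin{equation}\label{eq:correct}
f=f_0-K*g
\end{equation}
\emph{is a solution, and $f-f_0$ is bounded}. For $g=1$ we get a nonconstant
harmonic function bounded outside a quadrant, a second example of density
$3/4$. We shall choose $g$ so as to cut notches in this quadrant. Write
\[
\hat g(\lambda)=\sum_x g(x)\,\E{{-x}}
=g\Bigl(\lambda,\frac{1-\lambda}{1+\lambda}\Bigr).
\]

\begin{lemma}\label{lem:notch}
Let $g$ be a Laurent polynomial of degree at most $T$ in $Y$, with
$\hat g(\lambda)=O(\lambda^N)$ at $0$. Then $f_0(s,t)=0$ for $t\ge T$ and
$s<N$.
\end{lemma}

\begin{proof}[Proof \ref{lem:notch}]
For $t\ge T$, the coefficient of $Y^t$ in $f_0$ is the Laurent series at $X=0$
of $(1+X)^t(1-X)^{-t-1}\hat g(X)$.
\end{proof}

\subsection{Proof of the main result}
Let $\|\cdot\|_1$ be the sum of the absolute values of the coefficients. The
next lemma says that very small sources, placed one train-track outside the
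quadrant, imitate the source at the origin on as many train-tracks as we like.

\begin{lemma}\label{lem:W}
For every integer $b\ge1$ and every $\eta>0$ there are an integer $A\ge b$ and
a real polynomial $d(Y)$, with all its exponents in $[A,2A]$, such that
$W=X^{-1}d(Y)$ satisfies
\[
\|W\|_1\le\eta,\qquad\hat W(\lambda)=1+O(\lambda^b).
\]
\end{lemma}

\begin{proof}[Proof \ref{lem:W}]
Take $A=bL$ and $d(Y)=\sum_{j=b}^{2b}c_jY^{jL}$, with $L$ a large integer. For
$\lambda=\tanh(\zeta/L)$ we have $Y=e^{-2\zeta/L}$, and the condition on
$\hat W$ becomes
\[
\sum_{j=b}^{2b}c_j\,e^{-2j\zeta}=\tanh(\zeta/L)+O(\zeta^{b+1}).
\]
This is a Vandermonde system of $b+1$ equations. Its matrix does not depend on
$L$ and its right side is $O(1/L)$. So $c_j=O(1/L)$.
\end{proof}

We substitute $W$ in a power series with long gaps, of the kind that occurs in
Ostrowski's theory of overconvergence~\cite[Ch.~VII]{T}.

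\begin{proof}[Proof \ref{th:lower}]
Take $b=2420$ and $\eta=1/22$ in Lemma~\ref{lem:W}. The polynomial
\[
T_n(z)=(1-z)^n\sum_{j=0}^{n-1}\binom{n+j-1}{j}z^j
\]
has degree less than $2n$, equals $1+O(z^n)$, and has $\|T_n\|_1\le8^n$. Put
$n_k=10^k$, $P_0=1$ and $P_k=T_{n_1}\cdots T_{n_k}$. Then:
\begin{itemize}
\item $P_k$ is divisible by $(1-z)^{n_k}$ and has degree at most
$\frac52n_k$;
\item $P_k-P_{k-1}$ is divisible by $z^{n_k}$ and has norm at most
$8^{10n_k/9}\le11^{n_k}$.
\end{itemize}
Hence $\|P_k(W)-P_{k-1}(W)\|_1\le2^{-n_k}$, and $g=\lim P_k(W)$ is summable.
The monomials of $W^j$ lie at $s=-j$, $Aj\le t\le2Aj$. So $f_0$ is well
defined,\begin{equation}\label{eq:support}
\operatorname{supp}f_0\subset\{t\ge0,\ s\ge-t/A\},
\end{equation}
and $g$ agrees with $P_k(W)$ below the height $An_{k+1}=10An_k$.

In particular $g$ agrees with $1$ below the height $10A$, and
\eqref{eq:causal} gives $f_0(s,1)=2s+1$ for $s\ge0$. The solution
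\eqref{eq:correct} is therefore unbounded. Its harmonic part $u$ is not
constant, and is bounded on $\Gamma\setminus\operatorname{supp}f_0$.

The Laurent polynomial $P_k(W)$ has degree at most $5An_k$ in $Y$, and
$P_k(\hat W)=O(\lambda^{bn_k})$. By Lemma~\ref{lem:notch},
\begin{equation}\label{eq:notch}
f_0(s,t)=0\qquad\text{for } s<bn_k,\quad 5An_k\le t<10An_k .
\end{equation}

Consider the window $|s|+|t|\le R$, of area $2R^2$. It meets the sector
\eqref{eq:support} in an area at most $R^2/2+R^2/(2A)$. Let $k$ be the largest
index with $11An_k\le R$, so that $n_k>R/(110A)$. The rectangle
$[0,bn_k)\times[5An_k,10An_k)$ lies in the window and in the sector, and its
area is
\[
5Ab\,n_k^2>\frac{bR^2}{2420A}=\frac{R^2}{A}.
\]
By \eqref{eq:notch}, $f_0$ vanishes on it. So the proportion of the points of
$\Gamma$ in the window which belong to $\operatorname{supp}f_0$ is at most
$\frac14-\frac1{4A}+o(1)$ as $R\to\infty$.
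\end{proof}

\subsection{Sectors}
In contrast, the quadrant cannot be narrowed. The proof is a division argument
of a type familiar for embedded eigenvalues~\cite{KV}. The right angle appears
as the angle between the directions of $\xi$ at two consecutive poles.

\begin{prop}\label{prop:sector}
Let $\Sigma$ be a closed sector of opening less than $\pi/2$ and $f$ a solution
of exponential growth. If $f$ is subexponential within distance $2$ of
$\partial\Sigma$, then it is subexponential in $\Sigma$.
\end{prop}

\begin{proof}[Proof \ref{prop:sector}]
The set $\Sigma^\circ=\{\xi:\xi\cdot x<0\text{ for all }
x\in\Sigma\setminus\{0\}\}$ is an open convex sector of opening greater than
$\pi/2$. Let $U$ be the set of $(X,Y)$ with
$(\log|X|,\log|Y|)\in\Sigma^\circ$. Put $F=f\,1_\Sigma$ and $g=\db F$. Since
$g$ is subexponential and supported near $\partial\Sigma$, its series converges
on $U$. The series of $F$ converges over $\xi_0+\Sigma^\circ$, for some
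$\xi_0\in\Sigma^\circ$. Thus $\hat g$ is holomorphic on
$\Lambda=\{\lambda:\xi(\lambda)\in\Sigma^\circ\}$ and vanishes where
$\xi(\lambda)\in\xi_0+\Sigma^\circ$.

Let $\lambda\in\Lambda$. If $\xi(\lambda)$ is not on a coordinate axis, then
$\Sigma^\circ$ contains one of the two half-axes bounding its quadrant, because
$\Sigma^\circ$ is wider than a quadrant. Move $\xi(\lambda)$ perpendicularly to
that half-axis. In either case, continue along the half-axis to infinity. This
path stays in $\mathcal A\cap\Sigma^\circ$, ends in $\xi_0+\Sigma^\circ$, and
lifts to $\Lambda$ by \eqref{eq:amoeba}. So $\hat g$ vanishes on every
component of $\Lambda$.

It follows that $g/\db$ is holomorphic on the Reinhardt domain $U$. Its Laurent
series, which is $F$, converges there. Hence $F(x)e^{\xi\cdot x}$ is bounded
for every $\xi\in\Sigma^\circ$, and $\xi$ may be taken arbitrarily small.
\end{proof}

\section{Spanning sets}\label{sec:span}
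In \eqref{eq:example}, the function is bounded on half of the points of a
region where it grows. We show that one difference operator removes all such
patterns. The \emph{upper uniform density} of a subset of $\diamondsuit_0$ is
the upper limit, as $R\to\infty$, of its largest proportion in a translate of
$B_R$.

\begin{prop}\label{prop:thick}
For every $\delta\in(0,1)$ there is a real polynomial $D\ne0$ with the
following property. Every $S\subset\diamondsuit_0$ has a subset $S'$ such that
$S\setminus S'$ has upper uniform density at most $2\delta$, and such that for
every solution $f$,
\[
|f|\le1\text{ on }S\quad\Longrightarrow\quad
|D(X)f|\le\tfrac12\text{ on }S'+B_4 .
\]
\end{prop}

\subsection{Cosets}
\begin{lemma}\label{lem:coset}
For each $q\ge1$ there is a real polynomial $D_q\ne0$ such that $D_q(X)f=0$ for
every solution which vanishes on a coset $x_0+q\Z^2$.
\end{lemma}

\begin{proof}[Proof \ref{lem:coset}]
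The functions $\E{x}$, $x\in q\Z^2$, span a subring $\mathcal R_q$ over which
$\mathcal R$ is a finitely generated module. It contains $\lambda^q$ and
$(\frac{1+\lambda}{1-\lambda})^q$. The second function has its only pole at
$1$, so it is fixed by no nontrivial automorphism of $\C(\lambda)$ over
$\C(\lambda^q)$. Hence $\mathcal R_q$ and $\mathcal R$ have the same field of
fractions. Clearing the denominators of finitely many generators gives a
polynomial $D_q\ne0$ with $D_q\mathcal R\subset\mathcal R_q$. The linear form
of $f$ vanishes on $\E{x_0}\,\mathcal R_q$, which contains the ideal
$D_q\mathcal R$.
\end{proof}

\begin{lemma}\label{lem:row}
Let $f$ be a solution with $|f(x)|\le e^{a\cdot x+o(|x|)}$ for some $a\in\R^2$,
and let $0<\delta\le1$. There is an integer $1\le q\le11/\delta$ such that $f$
vanishes identically on every progression $\{(s_0+qj,t):j\in\Z\}$ in which its
zeros have upper density at least $\delta$. The same statement holds with the
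two coordinates exchanged.
\end{lemma}

\begin{proof}[Proof \ref{lem:row}]
We write $f$ as a contour integral, in the spirit of~\cite{BMS}. Let
$r=e^{-a_1}$ and
\[
G(\lambda,t)=\sum_{s\ge0}f(s,t)\lambda^s\quad(|\lambda|<r),\qquad
G(\lambda,t)=-\sum_{s<0}f(s,t)\lambda^s\quad(|\lambda|>r).
\]
In both cases \eqref{eq:CR} gives
\[
(1-\lambda)G(\lambda,t)-(1+\lambda)G(\lambda,t-1)=f(-1,t)+f(-1,t-1).
\]
For every $\eta>0$, the right side and $G(\lambda,\cdot)$ belong to the Banach
space of sequences which are $O(e^{a_2t+\eta|t|})$. Let $|\lambda_0|=r$ and
$|1-\lambda_0|\ne e^{-a_2}|1+\lambda_0|$. For $\eta$ small, a Neumann series
inverts $(1-\lambda)-(1+\lambda)Y$ on this space, holomorphically for $\lambda$
near $\lambda_0$. So the two functions $G(\cdot,t)$ continue each other across
$\lambda_0$.

By \eqref{eq:amoeba}, the remaining points of the circle lie in a pair
$re^{\pm i\theta}$. As $G(\infty,t)=0$, Cauchy's formula gives for all
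$s\in\Z$
\[
f(s,t)=-\frac1{2\pi i}\oint G(\lambda,t)\,\lambda^{-s-1}\,d\lambda ,
\]
the integral being over arbitrarily small circles around these points. By
Dirichlet's theorem, there is $q\le\lceil10/\delta\rceil$ such that $q\theta$
is within $\pi\delta/5$ of $2\pi\Z$. On small enough circles, $(\lambda/r)^q$
then has a logarithm of modulus at most $0.65\,\delta$. Thus
$j\mapsto r^{qj}f(s_0+qj,t)$ extends to an entire function which is
$O(e^{0.65\delta|j|})$. Unless it vanishes identically, Jensen's formula allows
it at most $0.65\,e\,\delta J+O(1)$ zeros in $|j|\le J$. Since $0.65\,e<2$,
their upper density in $\Z$ is less than $\delta$.
\end{proof}

\subsection{Stationary sets}
Let $V(S)$ be the space of the solutions which vanish on $S$.

\begin{lemma}\label{lem:ergodic}
For every $\delta\in(0,1)$ there is a real polynomial $D\ne0$ such that, if $S$
is a stationary ergodic random subset of $\diamondsuit_0$ of density at least
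$\delta$, then almost surely
\[
D\mathcal R\subset\operatorname{span}\{\E{x}:x\in S\}.
\]
\end{lemma}

\begin{proof}[Proof \ref{lem:ergodic}]
By duality we must show that $D(X)$ kills $V(S)$. Fix a side of $B_R$. By the
ergodic theorem, its translates by $j\in[\delta R/4,\delta R/2]$ contain on
average at least $(2\delta-o(1))R$ points of $S$. So $S$ is almost surely
$\delta/4$-enclosing. By \eqref{eq:grow}, $V(S)$ is finite dimensional, and
\[
\|f\|^2=\sum_x e^{-2(c+1)|x|}f(x)^2,\qquad c=c(\delta/4),
\]
is finite on it. The spaces $V(S)$ form a measurable bundle. Translation by $x$
maps $V(S)$ onto $V(S-x)$, with norm at most $e^{(c+1)|x|}$.

We use the multiplicative ergodic theorem for $\Z^2$-actions~\cite[Ch.~1]{KN}.
It states that, for a linear cocycle on a finite dimensional bundle over an
ergodic action, with bounded generators and inverses, almost every fibre is a
direct sum of subspaces $V_a$, $a\in\R^2$, such that the translate by $x$ of a
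nonzero vector of $V_a$ has norm $e^{a\cdot x+o(|x|)}$. We may therefore assume
that $f\in V(S)$ satisfies $|f(x)|\le e^{a\cdot x+o(|x|)}$.

Almost surely $S$ has a density on each line $\Z\times\{t\}$, and this density
is at least $\delta/2$ for a set of $t$ of density at least $\delta/2$. By
Lemma~\ref{lem:row}, there is $q\le22/\delta$ such that $f$ vanishes on a
residue class modulo $q$ in each of these lines. One class $s_0$ occurs for a
set $T$ of values of $t$ of upper density at least $\delta'=\delta/(2q)$.

Apply Lemma~\ref{lem:row} in the other direction, with $\delta'$, to get
$q'\le11/\delta'$. Choose a class $t_0$ modulo $q'$ in which $T$ has relative
upper density at least $\delta'$. Then $f$ vanishes on
$(s_0+q\Z)\times(t_0+q'\Z)$, so $D_{qq'}(X)f=0$. Since $qq'$ is bounded in
terms of $\delta$, a finite product of the polynomials of Lemma~\ref{lem:coset}
can be taken for $D$.
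\end{proof}

\begin{proof}[Proof \ref{prop:thick}]
We use Furstenberg's correspondence argument. Take $D$ from
Lemma~\ref{lem:ergodic}. Let $\mathcal G_L$ be the family of the sets $S$ such
that
\[
D(\lambda)\E{y}\in\operatorname{span}\{\E{x}:x\in S\cap B_L\}
\qquad\text{for all }y\in B_4 .
\]
Let $\mathcal B_L=\{S:0\in S\}\setminus\mathcal G_L$. These families are open
and closed in $\{0,1\}^{\diamondsuit_0}$, and $\mathcal B_L$ decreases with
$L$.

If $\mu$ is a translation invariant probability measure, then
$\lim_L\mu(\mathcal B_L)\le\delta$. Indeed, its ergodic components of density
at least $\delta$ contribute nothing, by Lemma~\ref{lem:ergodic}, and the
others contribute at most $\delta$. The space of invariant measures is compact,
so there is one $L$ with $\mu(\mathcal B_L)<2\delta$ for all $\mu$.

Given $S$, let $S'=\{x\in S:S-x\in\mathcal G_L\}$. The empirical distributions
of $S-x$, for $x$ in boxes of growing size, accumulate only at invariant
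measures. So $S\setminus S'$ has upper uniform density at most $2\delta$. On
$S'+B_4$, each value of $D(X)f$ is a linear combination of values of $f$ on
$S$. The coefficients can be taken from a finite list, because $B_L$ has
finitely many subsets. It remains to multiply $D$ by a small constant.
\end{proof}

\section{Length and area}\label{sec:area}
Fix a solution $f$. We call $x\in\Gamma$ \emph{quiet} if $|f|\le1/2$ on
$x+B_4$.

\begin{prop}\label{prop:area}
Let $f$ be unbounded, and let $\delta_0$ be the upper density in $\Gamma$ of
the vertices which are not quiet. If $f$ has exponential growth, then
$\delta_0\ge3/40$. If $f$ is subexponential, then $\delta_0\ge\pi/8$.
\end{prop}

The proof applies the length--area method of Ahlfors and Carleman to the square
tiling of~\cite{BSST}. As in~\cite{S}, the fatness of the squares takes the
place of conformality.

\subsection{Squares}
In this section we use the coordinates $(n,m)$. The points
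$(n\pm\frac14,m\pm\frac14)$ form a square mesh of step $1/2$. Each is the
midpoint of two adjacent vertices $x\in\Gamma$ and $x^*\in\Gamma^*$. Put
$w=u(x)+iv(x^*)$ there, and extend $w$ bilinearly to the cells of the mesh.

On a cell centered at a vertex of $\diamondsuit_0$, the map $w$ takes its
values in a line. On the other cells, which we call \emph{tiles}, it is complex
affine by the Cauchy--Riemann equation. The image of a tile is a point or a
square with sides parallel to the axes. Every edge of the mesh is a side of
exactly one tile. If $x$ is quiet, then $|w|\le1$ on $x+[-1,1]^2$.

Lengths and areas will be those of the images under $w$, with multiplicity, in
the metric $|dw|/\langle w\rangle$, where $\langle w\rangle=\max(1,|w|)$. Its
area form is $d\omega$, where
\begin{equation}\label{eq:omega}
\omega=\bigl(\tfrac12\min(1,|w|^2)+\log^+|w|\bigr)\,d\arg w .
\end{equation}
Let $\psi(\ell)=\ell^2/(2+\ell)$, a convex function. If an edge has length
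$\ell$, then
\begin{equation}\label{eq:half}
\text{the half of a tile adjacent to it has area at least }\psi(\ell).
\end{equation}
To see this, let $h$ be the Euclidean length of the image $\sigma$ of the edge.
Since $\langle w\rangle$ is $1$-Lipschitz, the area is at least
\[
\int_\sigma\int_0^{h/2}\frac{dy}{(\langle w\rangle+y)^2}\,|dw|
=\frac1h\int_\sigma\psi\Bigl(\frac h{\langle w\rangle}\Bigr)|dw|\ge\psi(\ell).
\]

Let $\gamma_k$ be the boundary of $[-\frac k2-\frac14,\frac k2+\frac14]^2$,
which consists of $8k+4$ edges. Let $I_k$ be the area inside $\gamma_k$, let
$A_k$ be the area of the half-tiles adjacent to its edges, and put
$J_k=A_0+\dots+A_{k-1}$. By Stokes' formula,
\begin{equation}\label{eq:stokes}
J_k\le I_k=\oint_{w(\gamma_k)}\omega
\le\pi(8k+4)\Bigl(1+\max_{\gamma_k}\log^+|w|\Bigr).
\end{equation}
So $I_k=O(k^2)$ if $f$ has exponential growth, and $I_k=o(k^2)$ if $f$ is
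subexponential. The increment of $\log^+|w|$ along an edge of length $\ell$ is
at most $\ell\le\psi(\ell)+2$. Hence, for $f$ of exponential growth,
\eqref{eq:half} gives
\begin{equation}\label{eq:BV}
\sum_{\text{edges }zz'\text{ in }Q_N}
\bigl|\log^+|w(z)|-\log^+|w(z')|\bigr|=O(N^2).
\end{equation}

\subsection{An isoperimetric inequality}
Cut each side of $\gamma_k$ into $k$ pairs of consecutive edges and one single
edge, which we regard as a pair whose second member has length zero. The images
of the two members of a pair are perpendicular. Call a pair \emph{active} if
its image is not contained in the closed unit disc. Let $m_k$ be twice the
number of active pairs.

\begin{lemma}\label{lem:iso}
Let $\kappa=5/6$, or $\kappa=1/(2\pi)$ if $f$ is subexponential. For every
$\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:iso}
J_k\le(\kappa m_k+\varepsilon k)A_k+C_\varepsilon
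\end{equation}
for all large $k$ for which some pair of $\gamma_k$ is not active.
\end{lemma}

\begin{proof}[Proof \ref{lem:iso}]
We drop the index $k$. Since $\ell\le\psi(\ell)+\sqrt{2\psi(\ell)}$, the total
length of $\gamma$ is at most $A+\sqrt{(16k+8)A}$. So the first term of
\eqref{eq:omega} contributes at most $\frac\varepsilon2kA+C_\varepsilon$ to
\eqref{eq:stokes}. It remains to bound
\[
\Phi=\oint\log^+|w|\,d\arg w=\int_0^M\nu(y)\,dy,\qquad
\nu(y)=\int_{|w|>e^y}d\arg w ,
\]
where $M=\max_\gamma\log^+|w|$.

We claim that $\nu(y)\le\pi m/2$ for almost every $y>0$. Indeed, $\nu(y)$ is
the integral over $\theta\in[0,2\pi]$ of the index of $w(\gamma)$ around
$e^{y+i\theta}$. Take four generic points $\pm\alpha\pm i\beta$ of this circle.
From each one, draw the horizontal and the vertical ray which point away from
the axes. These eight rays miss the unit disc, and a horizontal or vertical
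segment meets at most two of them. So the sum of the four indices is at most
$m$, which proves the claim.

Let $\ell$ be the total length of the active pairs. For $0<r\le M$ put
$\chi(y)=(y-M+r)^+/r$. Outside the unit disc, with $y=\log|w|$, the length
element is at least $\sqrt{1-\chi^2}\,|dy|+\chi\,d\arg w$. The curve meets the
closed unit disc, so it crosses each level in $(0,M)$ at least twice.
Therefore
\begin{equation}\label{eq:calib}
r\ell\ge2r(M-r)+\frac\pi2r^2+\int_{M-r}^M\nu(y)\,dy .
\end{equation}

\emph{The general case.} With $r=\min(M,\pi m/4)$, the claim and
\eqref{eq:calib} give $\Phi\le r\ell-\frac\pi2r^2$. Put $L=\ell/m$, so that
$A\ge m\psi(L)$ by \eqref{eq:half} and convexity. Then
\[
\frac{\Phi}{mA}\le\frac{2+L}{L^2}\,
\max_{0\le\tau\le\pi/4}\Bigl(\tau L-\frac\pi2\tau^2\Bigr).
\]
For $L\le\pi^2/4$ the right side is $(2+L)/(2\pi)<0.72$. For larger $L$ it is
\[
\frac\pi4+\frac{\pi/2-\pi^3/32}{L}-\frac{\pi^3}{16L^2}
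\le\frac\pi4+\frac4{\pi^3}\Bigl(\frac\pi2-\frac{\pi^3}{32}\Bigr)^2<0.833 .
\]
So $\Phi\le\frac56mA$, which also holds trivially when $M=0$.

\emph{The subexponential case.} Fix a small $\eta>0$, and then a small
$\eta'>0$. If $A\ge\eta'k$, then \eqref{eq:iso} holds for large $k$ because
$J=o(k^2)$. Assume that $A<\eta'k$.

Replace the image of each active pair whose lengths $\ell_1,\ell_2$ are at most
$\eta$ by the hypotenuse of the right triangle it spans. On this triangle
$\langle w\rangle$ is constant up to a factor $1+O(\eta)$. So the hypotenuse
has length at most $(1+O(\eta))\sqrt{2\psi(\ell_1)+2\psi(\ell_2)}$, and the
triangles have total area $O(A)$. Thus $\Phi$ changes by $O(A)$. The other
active pairs have total length at most $C_\eta A$. There are $m/2$ active
pairs, so by the Cauchy--Schwarz inequality their new total length satisfies
\[
\ell'\le(1+O(\eta))\sqrt{mA}+C_\eta\sqrt{\eta'kA}.
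\]
Applying \eqref{eq:calib} to the new curve, with $r=M$, gives
$\Phi\le\ell'^2/(2\pi)+O(A)$. As $m\le8k+8$, this is at most
$(\frac m{2\pi}+\frac\varepsilon2k)A$ for suitable $\eta$, $\eta'$ and large
$k$.
\end{proof}

\begin{proof}[Proof \ref{prop:area}]
Both claims say that $16\kappa\delta_0\ge1$. Suppose not, and choose
$\delta>\delta_0$, $\varepsilon>0$ and $c$ with
$8\kappa\delta+\varepsilon<c<1/2$. In particular $\delta<1$.

Apart from the four single edges, each pair of $\gamma_k$ lies in
$x+[-1,1]^2$, where $x\in\partial Q_{\lceil k/2\rceil}$ is the vertex nearest
to its midpoint. Only a corner can serve twice. So $m_k-16$ is at most twice
the number of vertices of $\partial Q_{\lceil k/2\rceil}$ which are not quiet.
It follows that $\sum_{k\le K}m_k\le4\delta K^2+O(K)$, and by partial summation
\begin{equation}\label{eq:logdens}
\sum_{1\le k\le K}\frac{m_k}{k^2}\le8\delta\log K+O(1).
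\end{equation}
Call $k$ \emph{full} if all the pairs of $\gamma_k$ are active. Then
$m_k=8k+8$. By \eqref{eq:logdens}, the sum of $1/k$ over the other indices
diverges.

We first check that $J_k\to\infty$. Otherwise $kA_k\to0$ along a sequence of
indices which are not full. Along it, $w(\gamma_k)$ meets the closed unit disc
and its length tends to $0$. By the maximum principle $u$ is bounded. It is
then constant, contrary to the hypothesis.

Hence $H_k=J_k-C_\varepsilon$ is positive for large $k$. Put
$z_k=\kappa m_k+\varepsilon k$. If $k$ is not full, \eqref{eq:iso} gives
\[
\log\frac{H_{k+1}}{H_k}\ge\log\Bigl(1+\frac1{z_k}\Bigr)
\ge\frac2{ck}-\frac{z_k}{c^2k^2}-O(k^{-2}).
\]
If $k$ is full, then $z_k>k>2ck$. The last expression is then negative, and is
still a lower bound for $\log(H_{k+1}/H_k)$. Summing, and using
\eqref{eq:logdens}, we get $\log H_K\ge c^{-1}\log K-O(1)$. Since $c^{-1}>2$,
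this contradicts $J_K=O(K^2)$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:proofs}
Let $|u|\le1$ on $S\subset\Gamma$, and let $f$ be a solution with harmonic part
$u$. For a small $\delta>0$, take $D$ and $S'$ from Prop.~\ref{prop:thick} and
put $F=D(X)f$. The vertices of $S'$ are quiet for $F$, and $S\setminus S'$ has
upper uniform density at most $4\delta$ relative to $\Gamma$. In both theorems
the lower density of $S$ exceeds $3/4$. By Lemma~\ref{lem:finite}, it therefore
suffices to prove that $F$ is bounded.

\subsection{Arbitrary sets}
\begin{proof}[Proof \ref{th:upper}]
Choose $\delta$ so that $S'$ has lower density greater than $37/40$. The set
$T=\{|F|\le1\}$ contains $S'$ and $S'+(1,0)$. So its complement occupies less
than $3/40$ of the points of $\diamondsuit_0$ in every large window $Q_N$.

We claim that $T$ is $1/20$-enclosing. If the condition fails for one side of
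$B_R$, the translates of this side contain at least
\[
\sum_{R/20\le j\le R}(2R+1-j)\ge\bigl(\tfrac75-o(1)\bigr)R^2
\]
points outside $T$. They lie in the window $|s|+|t|\le3R$, which has
$(18+o(1))R^2$ points. Since $7/90>3/40$, this is impossible for large $R$.

By \eqref{eq:grow}, $F$ has exponential growth. By Prop.~\ref{prop:area}, it is
bounded.
\end{proof}

\subsection{Sets with an angular density}
\begin{proof}[Proof \ref{th:angular}]
Replace each point of $S$ by the unit square of the $(n,m)$-plane centered at
it, and shrink by the factor $N$. By hypothesis, the indicator functions of
these sets converge weakly to a function $\rho:\R^2\to[0,1]$ which is constant
along rays. Choose $\delta$ so that the density of $S$ exceeds $3/4+5\delta$.
Then $S'$ has lower density greater than $3/4$, and the cone
$P=\{\rho>5\delta\}$ fills more than $3/4$ of $Q_1$. A right-angled sector
fills exactly $1/4$ of $Q_1$. So there is $\alpha<\pi/2$ such that $P$ meets
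every sector of opening $\alpha$ in a set of positive measure.

\emph{Exponential growth.} Each side of $B_R$ subtends a right angle. Hence
there is $c>0$ such that, for every small $\varepsilon$ and all large $R$, its
translates by $j\in[\varepsilon R,2\varepsilon R]$ contain on average at least
$cR$ points of $S$. So $S$ is $\varepsilon$-enclosing for small $\varepsilon$.
By \eqref{eq:grow}, $f$ and $F$ have exponential growth.

\emph{Smallness in measure on $P$.} Let $w$ be the map of Sec.~\ref{sec:area}
for $F$. Let $h_N(y)$ be the value of $N^{-1}\log^+|w|$ at the mesh point
nearest to $Ny$. On bounded sets, the $h_N$ are uniformly bounded, and by
\eqref{eq:BV} they have uniformly bounded variation. They are therefore
relatively compact in $L^1_{\rm loc}$.

Now $h_N$ vanishes on the shrunk unit squares around the points of $S'$. Any
weak limit of the indicator functions of these sets is at least
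$\rho-4\delta$, which is positive on $P$. So every limit of the $h_N$ vanishes
almost everywhere on $P$. Thus $h_N\to0$ locally in measure on $P$.

\emph{Smallness along rays.} Let $y_0\ne0$ be a Lebesgue density point of $P$,
and let $\varepsilon_0>0$ be a small absolute constant. For every small enough
$\eta>0$ and all large $N$, the set $Z=\{|F|>e^{\eta N}\}$ has proportion at
most $\varepsilon_0$ in $Ny_0+B_{10\eta N}$. By the Hardy--Littlewood maximal
inequality, there is a vertex $x_0\in Ny_0+B_{\eta N}$ such that $Z$ has
proportion less than $1/100$ in $x_0+B_R$ for every $R\le9\eta N$. In
particular $Z$ misses $x_0+B_1$.

Let $1\le R\le4\eta N$. For each side of $x_0+B_R$, one of its translates by
$j\in[R/2,R]$ has at least $j$ points outside $Z$. Otherwise $x_0+B_{2R}$ would
contain at least $R^2/2>(4R+1)^2/100$ points of $Z$. So we can iterate
Lemma~\ref{lem:grow} around $x_0$, starting from $R=1$, with
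$h=\lceil R/2\rceil$. This gives $|F|\le e^{C\eta N}$ on $Ny_0+B_{2\eta N}$,
with $C$ absolute. As $\eta$ is arbitrary, $F$ is subexponential within any
bounded distance of the ray through $y_0$.

\emph{Conclusion.} Every sector of opening $\alpha$ contains such a ray. So
finitely many of them cut the plane into sectors of opening less than $\pi/2$.
By Prop.~\ref{prop:sector}, $F$ is subexponential. The vertices which are not
quiet for $F$ have upper density less than $1/4<\pi/8$, so $F$ is bounded by
Prop.~\ref{prop:area}.
\end{proof}

\appendix
\section{Uniform density}
Define the lower uniform density of $S\subset\Gamma$ through its smallest
proportion in a translate of $Q_N$.

\begin{corol}\label{cor:uniform}
A harmonic function which is bounded on a set of positive lower uniform density
is a finite sum of exponentials and of their derivatives. If this density
exceeds $1/2$, the function is constant. The value $1/2$ is sharp.
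\end{corol}

\begin{proof}[Proof \ref{cor:uniform}]
All the ergodic measures on the closure of the orbit of $S$ have density at
least some $\delta>0$. With the notation of the proof of
Prop.~\ref{prop:thick}, we get $\mu(\mathcal G_L)\to1$ for every invariant
measure $\mu$ on this closure, and the convergence is uniform by compactness.
So $D(X)f$ is bounded on subsets of $\Gamma$ of lower density arbitrarily close
to $1$. By Theorem~\ref{th:upper} it is bounded, and Lemma~\ref{lem:finite}
gives the first two claims. The function \eqref{eq:example} vanishes on the
even columns, which gives the last one.
\end{proof}

\end{document}
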